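\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Gr}{\operatorname{Gr}}

\title{Cluster structures and actions of arbitrary finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a finite group of automorphisms of a full rank cluster algebra whose quiver has a reddening sequence. We assume neither that the action is admissible nor that it fixes a seed. We study $G$-stable sets of compatible variables with as many orbits as the positive fixed locus has dimensions. We prove that they are coordinate systems on this locus, that they mutate uniquely at every mutable orbit, and that all roots of the exchange polynomials are roots of unity. Under integrality and normality hypotheses, a coprimality test in a single seed shows that the coordinate ring of the locus is an upper generalized cluster algebra. As an application, we obtain generalized cluster structures on the cyclic symmetry loci of order at least $k$ in the Grassmannians $\Gr(k,n)$.
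\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
A finite group acting on a quiver with potential also acts on its cluster category and on its cluster algebra. Amiot and Plamondon \cite{AP21} used actions of order $2$ to describe cluster categories of punctured surfaces. Giovannini, Pasquali and Plamondon \cite{GPP19} computed the skew group quiver with potential for all finite abelian groups. They left open how to treat orbifold points of order larger than $2$, and pointed out that order $3$ already leads outside the class of cluster algebras \cite{LFV19}.

There are two obstacles. Folding, as in \cite{Dem11}, requires an admissible action: the quotient quiver must have no loops or $2$-cycles, in any of the seeds reached. An orbifold point of order $3$ creates a loop. For order $p\geq 4$ there is no invariant triangulation, and so there is no invariant seed to start from. Nevertheless, Chekhov and Shapiro \cite{CS14} found a mutation theory for such orbifolds, with exchange polynomials $1+2\cos(\pi/p)y+y^2$. This was the origin of generalized cluster algebras. Fraser \cite{Fra20} conjectured similar structures on cyclic symmetry loci in Grassmannians.

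The purpose of this article is to show that these are instances of a general phenomenon. Let $G$ be any finite group of automorphisms of a full rank cluster algebra with a reddening sequence, and let $\cF$ be the set of positive points fixed by $G$. A \emph{$G$-cluster} is a $G$-stable subset of a cluster with $\dim\cF$ orbits. Every cluster fixed by $G$ is one, but a $G$-cluster need not be a whole cluster. Our main result is Theorem~\ref{thm:main}. It says that $G$-clusters are coordinate systems on $\cF$, and that every mutable orbit can be exchanged in exactly one way. The exchange relation is
\[
xx'=M\,P(y),
\]
where $M$ and $y$ are monomials and $P$ is a palindromic polynomial with nonnegative coefficients, \emph{all of whose roots are roots of unity}. Admissible folding is the case $P=1+y$.

We then determine the coordinate ring of $\cF$. By Theorem~\ref{thm:gen}, if this ring is normal and one $G$-cluster is integral and coprime, then the ring is an upper generalized cluster algebra. No condition on the other seeds is needed. Theorem~\ref{thm:divisors} describes the ring without coprimality, in the smooth symplectic case. Theorem~\ref{thm:grass} shows that the cyclic symmetry loci of order $p\geq k$ in $\Gr(k,n)$ carry generalized cluster structures, as Fraser predicted. We do not claim that every $G$ admits a $G$-cluster, nor that any two $G$-clusters are related by mutations.

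Group actions which fix a seed were studied in \cite{PS19}, certain non-admissible foldings in \cite{Kau24}, and cluster characters for admissible Galois actions in \cite{Fei26}. We borrow several ideas. The existence of fixed points by convexity is due to Ishibashi \cite{Ish}, following Kerckhoff. The class in $K_2$ that we use is that of Fock and Goncharov \cite{FG09}. Tame symbols were used to produce roots of unity in the theory of the $A$-polynomial \cite{CCGLS94}. Our description of coordinate rings follows the methods of \cite{BFZ05} and \cite{GHK15}.

Section~\ref{sec:notation} fixes conventions and states the results we quote. Sections~\ref{sec:fixed} and~\ref{sec:mutation} treat $G$-clusters and their mutation. The main theorems are in Section~\ref{sec:main}. Section~\ref{sec:examples} deals with orbifolds, a non-coprime example and Grassmannians. Section~\ref{sec:index} is an index of notation.

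\section{Notation and conventions}\label{sec:notation}

\subsection{Basics}\label{subsec:basics}
Let $\cA$ be the cluster algebra over $\C$ of an ice quiver, with frozen variables inverted. Ice quivers have no loops, no $2$-cycles and no arrows between frozen vertices. A \emph{variable} is a mutable or frozen variable. Clusters contain the frozen variables, and we index the quiver of a cluster $t$ by the elements of $t$. Let $b_{z'z}$ be the number of arrows $z'\to z$ minus the number of arrows $z\to z'$. For mutable $z\in t$ put
\[
\hat y_z=\prod_{z'\in t}(z')^{b_{z'z}}.
\]
We write $[a]_+=\max(a,0)$. Two assumptions hold throughout.
\begin{itemize}
\item $\cA$ has \emph{full rank}: the monomials $\hat y_z$ are multiplicatively independent.
\item $\cA$ has a \emph{reddening sequence}: the $g$-vectors of the mutable variables of some cluster are the negatives $-e_z$ of the standard basis vectors.
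\end{itemize}
We use the following known results.
\begin{enumerate}
\item[(C1)] Every variable is a Laurent polynomial with nonnegative coefficients in every cluster \cite{GHKK18}. A mutable variable equals $m\,\Phi(\hat y)$, where $\Phi$ is its $F$-polynomial and $m$ is a Laurent monomial whose mutable exponents form its $g$-vector \cite{FZ07}.
\item[(C2)] A cluster monomial, together with its factors, is determined by its $g$-vector. When the reference cluster is mutated at $z$, the entry $g_z$ changes sign, and each other entry $g_{z'}$ changes by an amount which depends only on $g_z$ and $b_{z'z}$ and vanishes if $g_z=0$. The $F$-polynomial of a variable is the generating function for the Euler characteristics of the submodule Grassmannians of a module whose socle has dimension vector $[-g]_+$ \cite{DWZ10,CKLP13}.
\item[(C3)] The clusters containing a given set of variables are connected by mutations fixing that set. If some mutable variables of $t$ are frozen, then deleting the corresponding entries of the $g$-vector of a cluster monomial gives the $g$-vector of a cluster monomial of the smaller algebra \cite{CL20}.
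\item[(C4)] The existence of a reddening sequence does not depend on the seed, and passes to full subquivers \cite{Mul16}.
\end{enumerate}

We fix a finite group $G$ of \emph{cluster automorphisms}. These are automorphisms of $\cA$ which send clusters to clusters and induce isomorphisms of their ice quivers.

\subsection{Partial clusters}\label{subsec:partial}
A \emph{partial cluster} is a subset $R$ of a cluster which contains all frozen variables. Let $\cA^R$ be the cluster algebra obtained by freezing $R$. By (C3), its clusters are the clusters of $\cA$ containing $R$. It has full rank and, by (C4), a reddening sequence.

\begin{lemma}\label{lem:shift}
For each mutable variable $z$ of $\cA^R$ there is a unique variable $z^\dagger$ of $\cA^R$ with $g$-vector $-e_z$ in every cluster containing $R\cup\{z\}$. The map $\dagger$ sends clusters of $\cA^R$ to clusters of $\cA^R$, and commutes with the cluster automorphisms stabilizing $R$. The $F$-polynomial of $z^\dagger$ has the form $1+Y_z(1+\cdots)$, where $Y_z$ is the indeterminate attached to $z$.
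\end{lemma}

\begin{proof}
By (C4), for each cluster $t\supseteq R$ the vectors $-e_z$ with $z\in t\setminus R$ are the $g$-vectors of a cluster. By (C2), mutation at a variable other than $z$ does not change $-e_z$. By (C3), $z^\dagger$ therefore does not depend on $t$. It is characterized by $g$-vectors, so $\dagger$ commutes with automorphisms. The module of $z^\dagger$ has a simple socle at $z$, which lies in every nonzero submodule. This gives the last claim.
\end{proof}

\subsection{Tame symbols}\label{subsec:tame}
Let $K$ be the fraction field of $\cA$. For a cluster $t$ put
\[
\Xi_t=\sum_{z\to z'}z\wedge z'\in\textstyle\bigwedge^2K^*,
\]
where the sum is over the arrows. Mutate $t$ at $z$ to get $t'$. Write the exchange relation as $zz^*=A+B$ with $\hat y_z=A/B$. Modulo wedges of two frozen variables,
\begin{equation}\label{eq:steinberg}
\Xi_{t'}-\Xi_t=\frac BA\wedge(A+B)+A\wedge B=\frac BA\wedge\Big(1+\frac BA\Big),
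\end{equation}
as in \cite{FG09}. The computation remains valid after any specialization of $\cA$ to a field in which no variable vanishes. In particular, the form $\omega=\sum_{z\to z'}\dlog z\wedge\dlog z'$ is independent of $t$ and is $G$-invariant, up to terms involving only frozen variables.

For a discrete valuation $v$, the \emph{tame symbol} $\partial_v(a\wedge b)$ is the residue of $b^{v(a)}a^{-v(b)}$, taken up to sign. It is trivial on $u\wedge(1+u)$. So if $v$ vanishes on the frozen variables, then
\begin{equation}\label{eq:tame}
\partial_v\Xi_t=\text{the residue of }\prod_{z\in t\text{ mutable}}\hat y_z^{-v(z)},
\end{equation}
and this is independent of $t$.

\subsection{Generalized cluster algebras}\label{subsec:gca}
A \emph{generalized seed} \cite{CS14} consists of mutable and frozen variables $x_1,\dots,x_r$ and an integer matrix $(\beta_{ik})$, with columns indexed by the mutable variables and with skew-symmetrizable principal part. It also includes, for each mutable $k$, a monic palindromic polynomial $P_k$ of degree $d_k\geq1$. Mutation at $k$ keeps all the $P_j$, and replaces $x_k$ by $x_k'$, where
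\begin{equation}\label{eq:genexchange}
x_kx_k'=\prod_ix_i^{d_k[-\beta_{ik}]_+}\cdot P_k\Big(\prod_ix_i^{\beta_{ik}}\Big).
\end{equation}
It changes the sign of row $k$ and column $k$ of $\beta$, and for $i,j\neq k$ it sets
\begin{equation}\label{eq:genmatrix}
\beta'_{ij}=\beta_{ij}+d_k\big(\beta_{ik}[\beta_{kj}]_++[-\beta_{ik}]_+\beta_{kj}\big).
\end{equation}
The \emph{upper generalized cluster algebra} is the intersection of the Laurent polynomial rings of all seeds obtained by mutation.

\section{The fixed locus}\label{sec:fixed}

\begin{nota}\label{not:F}
Let $\cA_{>0}$ be the set of homomorphisms $\cA\to\C$ which are positive on all variables. By (C1), every cluster $t$ identifies it with $\R_{>0}^t$. Let $\cF\subseteq\cA_{>0}$ be the fixed locus of $G$, and let $\cA_G$ be the algebra of restrictions to $\cF$ of elements of $\cA$. For a partial cluster $R$, let $\pi_R:\cA_{>0}\to\R_{>0}^R$ be the projection.
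\end{nota}

The fixed locus of a finite group is a closed submanifold, whose tangent space is the space of invariant tangent vectors.

\begin{lemma}\label{lem:connected}
Let $R$ be a $G$-stable partial cluster and let $c\in\R_{>0}^R$ be $G$-invariant. Then $\cF\cap\pi_R^{-1}(c)$ is nonempty and connected. The manifold $\cF$ is also nonempty and connected.
\end{lemma}

\begin{proof}
Choose a cluster $t\supseteq R$. On $\pi_R^{-1}(c)$ consider the invariant function
\[
f=\sum_{h\in G}\ \sum_{z\in t\setminus R}h(z+z^\dagger).
\]
It is a positive combination of Laurent monomials in $t\setminus R$, among which are all the $z$ and all the $z^{-1}$. So $f$ is proper and strictly convex in logarithmic coordinates. It therefore has exactly one critical point, and this point is fixed by $G$.

On each component of the fixed set, $f$ attains a minimum. At that point $df$ is invariant and vanishes on invariant vectors, so it is zero. Hence every component contains the critical point. For $\cF$, take for $R$ the set of frozen variables and apply the same argument on $\cA_{>0}$ to $f+\sum_{z\in R}(z+z^{-1})$.
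\end{proof}

Put $r=\dim\cF$. At a point of $\cF$, let $T$ be the tangent space of $\cA_{>0}$, and let $V_R\subseteq T$ be the kernel of $d\pi_R$. If $R$ is $G$-stable, then taking invariants in $0\to V_R\to T\to\R^R\to0$ gives
\begin{equation}\label{eq:dim}
r=|R/G|+\dim V_R^G.
\end{equation}

\begin{defin}\label{def:gcluster}
A \emph{$G$-cluster} is a $G$-stable partial cluster $R$ with $r$ orbits $O_1,\dots,O_r$. We write $x_i$ for the common restriction to $\cF$ of the elements of $O_i$.
\end{defin}

By \eqref{eq:dim}, no $G$-stable partial cluster has more orbits than a $G$-cluster, and every $G$-stable cluster is a $G$-cluster.

\begin{lemma}\label{lem:chart}
Let $R$ be a $G$-cluster. Then $(x_1,\dots,x_r):\cF\to\R_{>0}^r$ is a diffeomorphism. Every variable $z$ of $\cA^R$ restricts to a positive multiple of a monomial $\prod_ix_i^{w_i(z)}$ with rational exponents.
\end{lemma}

\begin{proof}
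By Lemma~\ref{lem:connected}, each fibre of the map is nonempty and connected. Since $V_R^G=0$, the map is a local diffeomorphism. So it is a diffeomorphism.

Choose a cluster $t\supseteq R$ and use its logarithmic coordinates. The pairing
\[
T\times V_R\to\R,\qquad \omega(u,v)=\sum_{z\in t\setminus R}v_z\dlog\hat y_z(u),
\]
is $G$-invariant. Its right kernel is zero because of full rank. Its left kernel $L$ is the space of real gradings of $\cA^R$ for which all variables are homogeneous. We have $\dim L^G=r-\dim V_R^G=r$, so $L^G=T^G$.

A grading acts on $\cA_{>0}$ by rescaling the variables of $\cA^R$, and an invariant grading preserves $\cF$. The space $L^G$ is defined over $\mathbb Q$ and projects isomorphically onto $(\R^R)^G$. Let $w_i\in L^G$ be the grading equal to $1$ on $O_i$ and to $0$ on $R\setminus O_i$. Its flow rescales $x_i$ and fixes the other coordinates. This gives the formula.
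\end{proof}

\begin{defin}\label{def:integral}
The $G$-cluster $R$ is \emph{integral} if all the $w_i(z)$ are integers. By (C1), it is enough to check this on one cluster containing $R$. In this case $\cA_G$ is contained in $\cT_R=\C[x_1^{\pm1},\dots,x_r^{\pm1}]$.
\end{defin}

\begin{nota}\label{not:y}
We regard $w_i$ as the vector field $x_i\partial/\partial x_i$ on $\cF$. For a mutable orbit $O_k$ put
\[
\beta_{ik}=\frac{\omega(w_i,w_k)}{|O_k|},\qquad y_k=\prod_ix_i^{\beta_{ik}}.
\]
Thus $\beta_{kk}=0$, and $|O_k|\beta_{ik}=-|O_i|\beta_{ki}$ when $i$ is also mutable.
\end{nota}

\begin{lemma}\label{lem:y}
Let $t$ be a cluster containing the $G$-cluster $R$. The following hold on $\cF$.
\begin{enumerate}
\item If $z\in t\setminus R$, then $\hat y_z$ is constant. If $z\in O_k$, then $\hat y_z$ is a positive multiple of $y_k$.
\item $\prod_{z\in t\text{ mutable}}\hat y_z^{\,w_k(z)}=y_k^{|O_k|}$.
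\item The monomials $y_k$ are multiplicatively independent.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The first claim holds because $T^G\subseteq L$. Let $z\in O_k$, and let $\partial_z$ be the corresponding logarithmic coordinate vector. Its average over $G$ lies in $V_{R\setminus O_k}^G=\R w_k$. Evaluating the invariant form $\sum_{z'\in O_k}\dlog z'$ shows that this average is $w_k/|O_k|$. Hence
\[
\dlog\hat y_z(w_i)=\omega(w_i,\partial_z)=\omega(w_i,w_k)/|O_k|=\beta_{ik}.
\]

(2) By (1), the two sides are proportional. Write the left side as a monomial in $t$. The exponent of $z'\in t\setminus R$ is $-\dlog\hat y_{z'}(w_k)=0$. So the left side is a monomial in $R$ with coefficient $1$, and both sides equal $1$ at $x_1=\dots=x_r=1$.

(3) Let $w$ be a linear combination of the mutable $w_k$. If $\omega(-,w)$ vanishes on $T^G$, then it vanishes on $T$ by averaging. Full rank then gives $w=0$.
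\end{proof}

\section{Mutation}\label{sec:mutation}
In this section $R$ is a $G$-cluster, $O=O_k$ is a mutable orbit, and $R'=R\setminus O$. The map $\dagger$ is that of $\cA^{R'}$. By Lemma~\ref{lem:shift}, $O^\dagger$ is an orbit and $R'\cup O^\dagger$ is a partial cluster. It has $r$ orbits, so it is a $G$-cluster.

\begin{defin}\label{def:mutation}
We put $\mu_kR=R'\cup O^\dagger$, and write $x_k'$ for the restriction of $O^\dagger$ to $\cF$.
\end{defin}

\begin{prop}\label{prop:exchange}
There are a Laurent monomial $M_k$ in the $x_i$ with $i\neq k$, and a nonconstant polynomial $P_k$ with nonnegative coefficients and $P_k(0)=1$, such that
\[
x_kx_k'=M_kP_k(y_k).
\]
If $R$ is integral, then the $\beta_{ik}$ are integers and $\mu_kR$ is integral.
\end{prop}

\begin{proof}
Take $z\in O$ and a cluster $t\supseteq R$. By (C1), $z^\dagger$ is the product of $z^{-1}$, a Laurent monomial in $R'$, and $\Phi(\hat y)$. Here $\Phi=1+Y_z(1+\cdots)$ has nonnegative coefficients. The relation follows from Lemma~\ref{lem:y}(1).

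Suppose that $R$ is integral. Then $y_k$ has integer exponents, again by Lemma~\ref{lem:y}(1). A variable of $\cA^{\mu_kR}$ restricts to a multiple of
\[
(x_k')^{e}\prod_{i\neq k}x_i^{e_i}=x_k^{-e}\big(M_kP_k(y_k)\big)^e\prod_{i\neq k}x_i^{e_i},
\]
and this function lies in $\cT_R$. Hence $e$ is an integer, and then so are the $e_i$.
\end{proof}

\begin{prop}\label{prop:unique}
The only $G$-stable partial clusters properly containing $R'$ are $R$ and $\mu_kR$. In particular, $\mu_k$ is an involution.
\end{prop}

\begin{proof}
Let $S$ be such a partial cluster, and let $Z$ be the product of the elements of $S\setminus R'$. This is a $G$-invariant cluster monomial of $\cA^{R'}$. Let $g$ be its $g$-vector in a cluster $t\supseteq R$.

By (C3), the entries of $g$ indexed by $t\setminus R$ form the $g$-vector of a cluster monomial $\bar Z$ of $\cA^R$. Under mutation in $\cA^R$, these entries transform as a $g$-vector of $\cA^R$ does. So $\bar Z$ is independent of $t$, and therefore $G$-invariant. Its factors together with $R$ form a $G$-stable partial cluster. Since $R$ has the largest possible number of orbits, $\bar Z=1$.

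Thus $g$ is supported on $O$ for every $t\supseteq R$. By (C2) it is independent of $t$, so it is $G$-invariant and hence constant on $O$. It follows that $Z$ is a power of $\prod_{z\in O}z$ or of $\prod_{z\in O}z^\dagger$.
\end{proof}

The coefficients of $P_k$ involve the constants of Lemma~\ref{lem:chart}, which are defined only implicitly. We can nevertheless control the roots of $P_k$, by computing one tame symbol in two clusters.

\begin{prop}\label{prop:roots}
All roots of $P_k$ are roots of unity. Consequently $P_k$ is monic and palindromic.
\end{prop}

\begin{proof}
Choose clusters $t\supseteq R$ and $t'\supseteq\mu_kR$. For a suitable $N$, the field $E=\C(x_1^{1/N},\dots,x_r^{1/N})$ contains $y_k$ and the restrictions of all variables. None of these restrictions is zero.

Let $\zeta$ be a root of $P_k$; it is nonzero. Consider the torus with coordinates $x_k'$ and $x_i^{1/N}$ for $i\neq k$. The field $E$ is a finite extension of its function field, and $y_k$ is a nonconstant monomial on it. Take the order of vanishing along a component of $\{y_k=\zeta\}$, and extend it to a discrete valuation $v$ of $E$. Then
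\[
v(x_k')=0,\qquad v(x_i)=0\quad(i\neq k),\qquad v(x_k)=v(P_k(y_k))>0,
\]
and $y_k$ has residue $\zeta$.

By Lemma~\ref{lem:chart} for $\mu_kR$, every element of $t'$ has valuation zero. So $\partial_v\Xi_{t'}$ is trivial. By the same lemma for $R$, we have $v(z)=w_k(z)v(x_k)$ for $z\in t$. So \eqref{eq:tame} and Lemma~\ref{lem:y}(2) give
\[
\partial_v\Xi_t=\zeta^{-|O|\,v(x_k)}.
\]
The two symbols agree up to sign, so $\zeta$ is a root of unity.

The leading coefficient of $P_k$ is positive, and it has absolute value $1$ because $P_k(0)=1$. The multiset of roots is stable under complex conjugation, hence under inversion. So $P_k$ is monic and palindromic.
\end{proof}

\section{Main result}\label{sec:main}

\begin{thm}\label{thm:main}
Let $\cA$ be a full rank cluster algebra with a reddening sequence, let $G$ be a finite group of cluster automorphisms, and let $R$ be a $G$-cluster.
\begin{enumerate}
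\item The functions $x_1,\dots,x_r$ identify $\cF$ with $\R_{>0}^r$. Every variable of $\cA$ restricts to a Laurent polynomial in them with nonnegative coefficients and rational exponents. The exponents are integers if $R$ is integral.
\item For each mutable orbit $O_k$, exactly one other $G$-cluster $\mu_kR$ contains $R\setminus O_k$. It is integral if $R$ is.
\item The exchange relation is $x_kx_k'=M_kP_k(y_k)$. Here $M_k$ is a Laurent monomial, and $P_k$ is a nonconstant monic palindromic polynomial with nonnegative coefficients, all of whose roots are roots of unity.
\end{enumerate}
\end{thm}

\begin{proof}
Part (1) follows from Lemma~\ref{lem:chart} and (C1). Parts (2) and (3) follow from Propositions~\ref{prop:exchange}, \ref{prop:unique} and~\ref{prop:roots}.
\end{proof}

If $G$ acts on the quiver, as in \cite{GPP19}, then the existence of a $G$-cluster is automatic.

\begin{cor}\label{cor:quiver}
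Let $Q$ be a quiver with a reddening sequence, let $G$ be any group of automorphisms of $Q$, and let $\cA$ have principal coefficients. Then every $G$-stable cluster can be mutated at every mutable orbit, and the result is a $G$-stable cluster. All exchange polynomials are products of cyclotomic polynomials.
\end{cor}

\begin{proof}
The initial cluster is $G$-stable. A $G$-stable cluster is an integral $G$-cluster, and $|O^\dagger|=|O|$, so its mutations are clusters. Each $\hat y_z$ restricts to a monomial with coefficient $1$. Hence $P_k(y)=\Phi(y,\dots,y)$ has integer coefficients, where $\Phi$ is the $F$-polynomial of $z^\dagger$ for $z\in O_k$. Now apply Theorem~\ref{thm:main}(3).
\end{proof}

We turn to the ring $\cA_G$. Call an integral $G$-cluster \emph{coprime} if no height one prime of $\cA_G$ contains two of its mutable functions $x_i$.

\begin{thm}\label{thm:gen}
Suppose that $\cA_G$ is normal and Noetherian, and that $R$ is an integral coprime $G$-cluster. Then every $G$-cluster obtained from $R$ by mutations is integral and coprime. Up to multiplying mutable variables by Laurent monomials in the frozen ones, these $G$-clusters are the clusters of the generalized cluster pattern with initial seed $((x_i),\beta,(P_k))$. The ring $\cA_G$ is its upper generalized cluster algebra.
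\end{thm}

\begin{proof}
Put $\Theta_k=M_kP_k(y_k)$, and let $d_k$ be the degree of $P_k$. For an integral $G$-cluster $S$, the ring $\cT_S$ is a localization of $\cA_G$. By Lemma~\ref{lem:y}(3), the polynomials $P_j(y_j)$ and $P_k(y_k)$ have no common factor in $\cT_R$ when $j\neq k$.

\emph{Step 1: the ring.} We have
\[
\cA_G[x_i^{-1}:i\neq k]=\cT_R\cap\cT_{\mu_kR}=\C[x_i^{\pm1}\,(i\neq k),\,x_k,\,x_k'].
\]
Indeed, each ring is contained in the next by comparing powers of $x_k$, and the last is contained in the first. In this ring the ideal $(x_k,x_k')$ has height two.

Let $\fp$ be a height one prime of $\cA_G$ containing $x_k$. By coprimality it contains no other $x_i$, and so it does not contain $x_k'$. Thus the primes $\fp\ni x_k$ correspond to the components of $\{P_k(y_k)=0\}$ in $\Spec\cT_{\mu_kR}$. The residue of $y_k$ at $\fp$ is a root of $P_k$, and its multiplicity is $\ord_\fp x_k$. Normality now gives
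\begin{equation}\label{eq:upper}
\cA_G=\cT_R\cap\bigcap_k\cT_{\mu_kR}.
\end{equation}

\emph{Step 2: the monomial $M_k$.} Let $j\neq k$ be mutable, and let $e$ be the lowest exponent of $x_j$ in $\Theta_k$. We claim that $e=0$. The coefficient of $x_j^e$ is a monomial, or a monomial times $P_k(y_k)$. If $e<0$, then $x_k'\in\cT_{\mu_jR}$ forces $P_j(y_j)$ to divide this coefficient, which is impossible. So $\Theta_k$ is a polynomial in the mutable variables.

If $e>0$, then $x_k'/x_j=(\Theta_k/x_j)/x_k$ lies in all the rings in \eqref{eq:upper}, and hence in $\cA_G$. It then lies in $\cT_{\mu_j\mu_kR}$. In that ring $x_k'$ is a unit, and $x_j$ is not, because exchange polynomials are nonconstant. This is a contradiction.

So the exponent of a mutable $x_j$ in $M_k$ is $d_k[-\beta_{jk}]_+$. After multiplying $x_k'$ by a frozen Laurent monomial, we obtain \eqref{eq:genexchange}. Such a rescaling changes neither the functions $y_j$ nor the mutable vector fields $w_j$. The formulas of Notation~\ref{not:y} therefore remain valid in rescaled coordinates.

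\emph{Step 3: coprimality.} Let $\fp\ni x_j$ with $j\neq k$ mutable. By Step 2, the reduction of $\Theta_k$ modulo $x_j$ is a monomial, or a monomial times $P_k(y_k)$. By Step 1, it does not lie in $\fp$. Hence $x_k'\notin\fp$, and $\mu_kR$ is coprime.

\emph{Step 4: the matrix.} The terms of $\omega|_\cF$ involving $x_k$ add up to
\[
|O_k|\dlog y_k\wedge\dlog x_k=|O_k|\dlog y_k\wedge(\dlog M_k-\dlog x_k').
\]
So row $k$ and column $k$ change sign. Put $m_i=d_k[-\beta_{ik}]_+$. For $i,j\neq k$ with $j$ mutable we get
\[
|O_j|\beta'_{ij}=|O_j|\beta_{ij}+|O_k|(\beta_{ik}m_j-\beta_{jk}m_i).
\]
Since $|O_k|\beta_{jk}=-|O_j|\beta_{kj}$, this is \eqref{eq:genmatrix}.

\emph{Step 5: the polynomials.} Let $y_j'$ and $P_j'$ be the data of $\mu_kR$. We have $y_k'=y_k^{-1}$, so $P_k'=P_k$ by Proposition~\ref{prop:unique} and palindromy. For $j\neq k$, equations \eqref{eq:genexchange} and \eqref{eq:genmatrix} give
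\[
y_j'=y_j\,y_k^{d_k[\beta_{kj}]_+}P_k(y_k)^{-\beta_{kj}}.
\]
Let $\fp\ni x_j$. At $\fp$, the function $y_k$ has a pole if $\beta_{kj}>0$ and a zero if $\beta_{kj}<0$. Since $P_k$ is monic with constant term $1$, the functions $y_j'$ and $y_j$ have the same residue in all cases. Apply Step 1 to both $R$ and $\mu_kR$. It shows that $P_j$ and $P_j'$ have the same roots, with the same multiplicities. So $P_j'=P_j$.

The theorem follows by induction on the number of mutations. For the last assertion, $\cA_G$ lies in the Laurent ring of every seed, and \eqref{eq:upper} gives the reverse inclusion.
\end{proof}

Without coprimality, a $G$-cluster and its neighbours need not see all the divisors. In the smooth symplectic case, the remaining divisors have the same form as the visible ones. Thus $\cA_G$ is still an upper bound in the sense of \cite{GHK15}, for a seed with possibly more mutation directions.

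\begin{thm}\label{thm:divisors}
Suppose that $\cA$ is finitely generated, regular and equal to its upper cluster algebra. Suppose that $\omega$ becomes $G$-invariant and nondegenerate after adding constant multiples of forms $\dlog z\wedge\dlog z'$ with $z,z'$ frozen. Let $R$ be an integral $G$-cluster. Then there are finitely many pairs $(v,\zeta)$, where $v\in\Z_{\geq0}^r$ is nonzero and supported on mutable indices and $\zeta$ is a root of unity, with the following property.

Let $y_v$ be the primitive monomial of which $\prod_ky_k^{|O_k|v_k}$ is a positive power. Then $f\in\cT_R$ lies in $\cA_G$ if and only if, for each pair and each $j>0$, the component of $f$ of $v$-degree $-j$ is divisible by $(y_v-\zeta)^j$.
\end{thm}

The hypotheses hold in the setting of Corollary~\ref{cor:quiver} when $Q$ is locally acyclic, by \cite{Mul13}.

\begin{proof}
Put $X=\Spec\cA$ and fix a cluster $t\supseteq R$. By \cite{BFZ05}, $\cA$ is the intersection of the Laurent rings of $t$ and its neighbours. So the tori of these clusters cover $X$ outside codimension two. It follows that $\omega$ extends to a symplectic form on $X$.

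The fixed locus $X^G$ is smooth, and has dimension $r$ along $\cF$. So $Y=\Spec\cA_G$ is a component of $X^G$, and is smooth and symplectic. The top power of $\omega|_Y$ is a multiple of $\Omega=\bigwedge_i\dlog x_i$. Hence $\Omega$ has neither zeros nor poles on $Y$.

Let $D$ be one of the finitely many prime divisors in $Y\setminus\Spec\cT_R$, and put $v_i=\ord_Dx_i$. View $\Xi_t$ as a class in $K_2(\C(X))$. By \eqref{eq:steinberg}, twice this class has trivial tame symbol along every divisor of $X$. Gersten's conjecture, proved in \cite{Qui73} for local rings of smooth varieties, shows that $2\Xi_t$ comes from $K_2$ of the local ring of $X$ at the generic point of $D$. It also shows that $K_2$ of the local ring at the generic point of $Y$ injects into $K_2(\C(X))$. So the restriction of $2\Xi_t$ to $Y$ has trivial tame symbol along $D$. By \eqref{eq:tame} and Lemma~\ref{lem:y}(2), the function $y_v$ has valuation zero along $D$, and its residue is a root of unity $\zeta$.

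Complete $y_v$ to a basis $y_v,u_2,\dots,u_r$ of the lattice of monomials. The form
\[
\dlog(y_v-\zeta)\wedge\dlog u_2\wedge\dots\wedge\dlog u_r=\pm\frac{y_v}{y_v-\zeta}\,\Omega
\]
has a pole along $D$ of order $\ord_D(y_v-\zeta)\geq1$. A logarithmic form has at most a simple pole, so this order is $1$.

The residue of the form is nonzero. Therefore a basis of the monomials of valuation zero in $y_v-\zeta,u_2,\dots,u_r$ has algebraically independent residues. This means that $\ord_D$ is a monomial valuation in these coordinates. So $\ord_Df\geq0$ is exactly the stated divisibility condition for $(v,\zeta)$. Normality of $Y$ finishes the proof.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Orbifold points of arbitrary order}
Let $\Sigma$ be an unpunctured marked surface with nonempty boundary. Its cluster algebra with boundary coefficients has full rank and a reddening sequence \cite{Mul16b,Kel20}. Let $G$ be a finite group acting on $\Sigma$, preserving the orientation and the marked points. Triangulate $\Sigma/G$ so that each orbifold point is enclosed in a monogon, and let $R$ consist of the lifted arcs and the boundary segments.

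Besides triangles, $R$ leaves one $p$-gon around each point with stabilizer of order $p\geq4$. At a point of $\cF$, let $x$ be the value of its sides and $\lambda_j$ that of its diagonals spanning $j$ sides. The Ptolemy relations read
\[
\lambda_{j-1}\lambda_{j+1}=\lambda_j^2-x^2,\qquad\lambda_1=\lambda_{p-1}=x.
\]
They express $\lambda_j/x$ as a Chebyshev polynomial in $\lambda_2/2x$, and so have finitely many positive solutions for given $x$. One solution is $\lambda_j=x\sin(j\pi/p)/\sin(\pi/p)$. So $V_R^G=0$, and $R$ is an integral $G$-cluster. At the orbit of the sides of a $p$-gon, with neighbouring arcs $a$ and $b$, Theorem~\ref{thm:main} recovers the relation
\[
xx'=a^2+2\cos(\pi/p)\,ab+b^2
\]
of \cite{CS14}. The roots of its exchange polynomial are $-e^{\pm\pi\sqrt{-1}/p}$.

\subsection{A non-coprime example}
Let $Q$ be the oriented $4$-cycle with principal coefficients, and let $G$ be generated by the half-turn. There are two mutable functions $x_1,x_2$ and two frozen ones $f_1,f_2$. We have $y_i=f_i$ and
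\[
x_1x_1'=x_2(1+f_1),\qquad x_2x_2'=x_1(1+f_2).
\]
These relations are not of the form \eqref{eq:genexchange}. By Theorem~\ref{thm:gen}, $x_1$ and $x_2$ vanish on a common divisor, and Theorem~\ref{thm:divisors} identifies it. Regularity of $x_1'$ and $x_2'$ forces $v_1=v_2$. The variable with $g$-vector $-e_1$ restricts to $(1+f_1)(1+f_1f_2)/x_1$. Its regularity forces $v_1=1$ and $y_v-\zeta=1+f_1f_2$.

\subsection{Cyclic symmetry loci}
Let $n=p\ell$ with $p\geq k\geq2$ and $\ell\geq2$. Let $\cA$ be the homogeneous coordinate ring of $\Gr(k,n)$, with the cyclically consecutive Pl\"ucker coordinates inverted. It is a cluster algebra \cite{Sco06}, of full rank \cite{GSV10} and with a reddening sequence \cite{MS16}. The face labels of any reduced plabic graph for the top cell form a cluster \cite{Sco06,OPS15}. Let $G$ be the group of order $p$ generated by $\Delta_I\mapsto\Delta_{I+\ell}$.

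For $1\leq s\leq k$ put $\zeta_s=\exp(\pi\sqrt{-1}(k+1-2s)/p)$. These numbers are distinct, and their product is $1$. Consider the matrices with entries
\[
A_{s,\,i+j\ell}=a_{s,i}\,\zeta_s^{\,j}\qquad(1\leq s\leq k,\ 1\leq i\leq\ell,\ j\in\Z).
\]
Columns whose indices differ by $n$ agree up to the sign $(-1)^{k-1}$. The row spans of these matrices form a component $(\mathbb P^{\ell-1})^k$ of $\Gr(k,n)^G$, in its Segre embedding. The affine cone $Y$ over it is normal, and is fixed pointwise by $G$.

\begin{thm}\label{thm:grass}
The coordinate ring of $Y$, with the consecutive Pl\"ucker coordinates inverted, is an upper generalized cluster algebra. Up to frozen monomials, its cluster variables are restrictions of cluster variables of $\Gr(k,n)$. Every cluster variable of $\Gr(k,n)$ restricts to a Laurent polynomial with nonnegative coefficients in each of its clusters.
\end{thm}

\begin{proof}
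Take $a_{s,i}=\exp(\pi\sqrt{-1}(k+1-2s)i/n)$. Up to a common scalar, the Pl\"ucker coordinates of this matrix are the positive numbers $\prod\sin(\pi(i'-i)/n)$, where the product is over $i<i'$ in $I$; see \cite{Kar19}. So $Y$ meets $\cF$. As $\cF$ is connected, it lies in $Y$. It is Zariski dense there, since $r=\dim T^G=\dim Y=k(\ell-1)+1$. Hence $\cA_G$ is the ring in the statement. By Theorems~\ref{thm:main} and~\ref{thm:gen}, it suffices to find an integral coprime $G$-cluster.

We use periodic bridge decompositions, as in the positivity tests of \cite{Fra20}. A bounded affine permutation $f$ has a Grassmann necklace $I_b(f)=\{f(i):i<b\leq f(i)\}$, read modulo $n$. Suppose that $a<b\leq f(a)<f(b)\leq a+n$, and that $f$ fixes all integers strictly between $a$ and $b$. Let $f'$ be obtained by exchanging the values at $a$ and $b$, $n$-periodically. Then adding a bridge to a reduced plabic graph for $f'$ gives a reduced plabic graph for $f$. The old faces keep their target labels, and the one new face has label $I_b(f)$; see \cite{Pos06,Lam16}.

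Start with $f(i)=i+k$. All our permutations will commute with translation by $\ell$, and satisfy $f(i)\geq i$ and $\sum_{i=1}^\ell(f(i)-i)=k\ell\leq n$. In particular they are bounded.

Suppose that the non-fixed integers occupy at least two classes modulo $\ell$. By periodicity, there are consecutive non-fixed integers $a<b$ with $f(a)<f(b)$. Then $b<a+\ell$, and $b\leq f(a)$ because $f(a)$ is not fixed. Exchange the values at $a+j\ell$ and $b+j\ell$ for all $j$. This removes $p$ bridges, whose face labels form the $G$-orbit of $I_b(f)$.

The process ends when only one class $c$ is not fixed, and $f(i)=i+k\ell$ on that class. The last permutation describes the top cell of the Grassmannian $\Gr(k,p)$ on the class $c$. Its necklace is a single $G$-orbit.

Let $R$ consist of this orbit and the labels of all the bridge faces. It is a $G$-stable partial cluster. The number of bridges is $k(n-k)-k(p-k)=pk(\ell-1)$. So $R$ has at least $k(\ell-1)+1=r$ orbits, and is a $G$-cluster. The remaining faces are labelled by subsets of the class $c$. Their Pl\"ucker coordinates restrict to multiples of $\prod_sa_{s,c}$, as do those of the last necklace. So $R$ is integral.

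Every element of $R$ is $\Delta_I$ for some $I=I_b(f)$ with $f$ periodic. So $I$, viewed in $\Z$, meets each class $i$ in a run of $n_i$ consecutive elements of that class. Laplace expansion gives
\[
\Delta_I|_Y=\sum_\varphi c_\varphi\prod_{s=1}^ka_{s,\varphi(s)},
\]
where $\varphi:\{1,\dots,k\}\to\{1,\dots,\ell\}$ runs over the maps with fibres of sizes $n_i$. Each $c_\varphi$ is a nonzero multiple of a product of Vandermonde determinants in the $\zeta_s$. So no $c_\varphi$ vanishes.

If $I$ lies in one class $i$, this polynomial is a multiple of $\prod_sa_{s,i}$. Otherwise we claim that it is irreducible. A factorization would split the rows into two nonempty sets, and the set of maps $\varphi$ would be a product accordingly. Choose rows $s,s'$ on different sides, and a map $\varphi$ with $\varphi(s)\neq\varphi(s')$. Exchanging these two values gives another map in the sum. The product structure would then allow us to change the value at $s$ alone. This alters the fibre sizes, a contradiction.

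The $x_i$ are algebraically independent, so no two are proportional. They are therefore pairwise coprime polynomials in the $a_{s,i}$. Since $\ell\geq2$, the prime divisors of $(\mathbb P^{\ell-1})^k$ correspond to the irreducible multihomogeneous polynomials. Hence $R$ is coprime.
\end{proof}

\section{Index of notations}\label{sec:index}
The table lists the symbols used in more than one section.

\medskip
\begin{center}
\begin{tabular}{|c|p{8.2cm}|l|}
\hline
Symbol & Description & Reference\\ \hline\hline
$\hat y_z$ & The ratio of the two exchange monomials at $z$. & Section~\ref{subsec:basics}\\ \hline
$\cA^R$ & The cluster algebra with $R$ frozen. & Section~\ref{subsec:partial}\\ \hline
$z^\dagger$ & The variable with $g$-vector $-e_z$. & Lemma~\ref{lem:shift}\\ \hline
$\Xi_t$, $\omega$, $\partial_v$ & The wedge class, its $2$-form, and the tame symbol. & Section~\ref{subsec:tame}\\ \hline
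$\cF$, $\cA_G$ & The positive fixed locus and its coordinate ring. & Notation~\ref{not:F}\\ \hline
$O_i$, $x_i$ & The orbits of a $G$-cluster and their restrictions. & Definition~\ref{def:gcluster}\\ \hline
$w_i$ & The grading which rescales $x_i$. & Lemma~\ref{lem:chart}\\ \hline
$\cT_R$ & The Laurent ring of an integral $G$-cluster. & Definition~\ref{def:integral}\\ \hline
$\beta_{ik}$, $y_k$ & The folded matrix and its monomials. & Notation~\ref{not:y}\\ \hline
$\mu_kR$ & The mutation of a $G$-cluster. & Definition~\ref{def:mutation}\\ \hline
$M_k$, $P_k$ & The factors of the exchange relation. & Proposition~\ref{prop:exchange}\\ \hline
\end{tabular}
\end{center}

\end{document}
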